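\documentclass[twoside,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[top=2cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\allowdisplaybreaks[4]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\E}{\mathbb{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{\textbf{Random Colorings Are Nearly Optimal for Generic Multiparameter Constellations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Given $Q=(q_1,\dots,q_k)$ with $q_i\in\F_p^r$, a $Q$-constellation is a tuple
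$(x+q_1\cdot h,\dots,x+q_k\cdot h)$ in $\F_p$. We prove that if
$r\ge C\log(2/\delta)$ and $Q$ lies outside a fixed hypersurface, then every
subset of $\F_p$ of density $\delta$ contains at least a
$(1-2^{-cr})\delta^k$ proportion of all $Q$-constellations. Here $C,c>0$ are
absolute constants and the number of points $k$ is arbitrary. This is
Szemer\'edi's theorem with essentially the count of a random set, for
configurations of unbounded complexity. The condition on $r$ is sharp up to a
factor $\log\log(1/\delta)$. As an application, we determine the Ramsey
multiplicity of almost every translation-invariant linear system to within one
percent, as soon as the dimension of its solution space exceeds an absolute
constant.
\end{abstract}

\section{Introduction}\label{sec:intro}

The theorems of van der Waerden and Szemer\'edi guarantee arithmetic patterns
in every finite coloring and in every dense set. Their counting versions ask
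how few copies of a pattern there can be, and the natural benchmark is a random
coloring or a random set. A linear system is called \emph{common} if random
two-colorings asymptotically minimize its number of monochromatic solutions. It
is called \emph{Sidorenko} if random sets minimize its number of solutions at
each density \cite{SW17}.

The benchmark is seldom exactly right. Butler, Costello, and Graham
\cite{BCG10} conjectured that every rational pattern with at least three points
admits a coloring of $[n]$ with fewer monochromatic homothetic copies than a
random coloring, and Yang and Mao \cite{YM26} recently proved this. In cyclic
groups of prime order, four-term progressions are uncommon \cite{Wolf10,LP12}.
In vector spaces over a finite field, a single equation is Sidorenko only if
its coefficients cancel in pairs \cite{FPZ21}, and large classes of systems,
including suitably generic ones, are uncommon \cite{KLM21,DLZ24,AL24}.

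These results show that random colorings can be beaten, but they place no limit
on the gain. A limit requires a lower bound valid for all colorings, and such
bounds are hard to obtain for long patterns. The classical one comes from
averaging van der Waerden's theorem. It cannot approach the random value, since
van der Waerden numbers grow superexponentially \cite{FH26,OAI26}.

We study this question in $\F_p$. A \emph{pattern} with $k$ points and $r$
parameters is a tuple $Q=(q_1,\dots,q_k)\in(\F_p^r)^k$, and a
\emph{$Q$-constellation} is a tuple
\[
(x+q_1\cdot h,\dots,x+q_k\cdot h),\qquad x\in\F_p,\quad h\in\F_p^r.
\]
For $r=1$ these are the constellations of Butler, Costello, and Graham, taken
modulo $p$. The solutions of any translation-invariant linear system have this
form for some $r$. For $f:\F_p\to\R$, put
\[
\Lambda_Q(f)=\E_{x,h}\prod_{i=1}^k f(x+q_i\cdot h).
\]
If the $q_i$ are distinct, then a random set $A$ of density $\delta$ has
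$\Lambda_Q(\one_A)=\delta^k+o(1)$ as $p\to\infty$.

\begin{problem}\label{prob}
For a typical pattern $Q$, how far below $\delta^k$ can $\Lambda_Q(\one_A)$ be,
if the set $A$ of density $\delta$ is chosen with full knowledge of $Q$?
\end{problem}

The difficult range is where $k$ is much larger than $r$. There any $r+1$
points of a typical constellation determine all the others. Moreover, the
$s$-th powers of the forms $x+q_i\cdot h$ are linearly dependent once
$k>\binom{r+s}{s}$, so the complexity of the pattern in the sense of Gowers and
Wolf \cite{GW10} tends to infinity with $k$. Our main theorem shows that the
possible gain is nevertheless small, uniformly in $k$.

\begin{theorem}\label{thm:main}
There are absolute constants $C,c>0$ with the following property. Let
$0<\delta\le1$, $r\ge C\log(2/\delta)$, and $k\ge2$. Then there is a nonzero
polynomial $P$ in $kr$ variables, with integer coefficients, such that
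\[
\Lambda_Q(f)\ge\bigl(1-2^{-cr}\bigr)(\E f)^k
\]
for every prime $p$, every $Q\in(\F_p^r)^k$ with $P(Q)\ne0$, and every
$f:\F_p\to[0,1]$ with $\E f\ge\delta$.
\end{theorem}

The condition $P(Q)\ne0$ excludes only an $O_{k,r,\delta}(1/p)$ proportion of
patterns. The order of the quantifiers is essential. For a fixed $f$, the mean
of $\Lambda_Q(f)$ over $Q$ is trivially $(\E f)^k+o(1)$. In
Theorem~\ref{thm:main}, a single $Q$ works for all $f$, including those
designed for it.

Let $\gamma_s(Q)$ be the least proportion of monochromatic $Q$-constellations
in an $s$-coloring of $\F_p$.

\begin{corollary}\label{cor:color}
Let $s,k\ge2$ and $r\ge C\log(4s)$. For all but an $O_{k,r,s}(1/p)$ proportion
of $Q\in(\F_p^r)^k$,
\[
\bigl(1-2^{-cr}\bigr)s^{1-k}\le\gamma_s(Q)\le s^{1-k}+O_k(1/p).
\]
\end{corollary}

Proposition~\ref{prop:sharp} shows that $\log(2/\delta)$ in
Theorem~\ref{thm:main} cannot be replaced by anything of smaller order than
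$\log(1/\delta)/\log\log(1/\delta)$. We do not settle Problem~\ref{prob} for
small $r$, and in particular the original case $r=1$ remains open. We also do
not treat the interval $[n]$, and our argument gives no bound on $P$.

The proof has two parts. First we work in the $\ell$-adic integers $\Z_\ell$,
with patterns $q_i=\ell^{d_i}u_i$ whose exponents have distinct differences. We
reveal $h$ one digit at a time. At each step, the $k$ points receive $r$-wise
independent digits at $k$ different positions. A set of density $\delta$ has
only $\log(1/\delta)$ units of entropy to distribute among the positions, so
few points can be strongly affected at the same step. We then tilt each digit
so as to push every point into the set. The difficulty is that the accumulated
tilt has size $\delta^{-k}$, and could make rare bad events typical. We prevent
this by keeping every marginal on a few points dominated by a product measure.

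A prime field has no digits of this kind, and the second part supplies them. We
approximate $f$ by a periodic nilsequence and regard its polynomial sequence as
a $p$-adic object. The count is then determined by algebraic relations among
the entries of $Q$ and the coefficients of the polar part of that sequence. A
field embedding carries these relations to $\Q_\ell$, and sends a generic $Q$
to a pattern of the special form above.

Several ingredients come from earlier work. The use of elementary symmetric
polynomials to estimate products under limited independence is due to Gopalan
and Yehudayoff \cite{GY14}. Transferring counts between moduli goes back to
Croot \cite{Croot08}, and Candela and Sisask \cite{CS14} did this with periodic
nilsequences for fixed integer coefficients. Our transfer also changes the
coefficients, and it uses an ultraproduct of $p$-adic fields in the manner of
Ax and Kochen \cite{AK65}. For other results on configurations with random
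coefficients, see Grimmelt and Ter\"av\"ainen \cite{GrT26}.

Section~\ref{sec:prelim} collects the results that we quote.
Section~\ref{sec:tilt} constructs the tilt for a single digit, and
Section~\ref{sec:lacunary} iterates it. Section~\ref{sec:transfer} proves the
transfer and deduces Theorem~\ref{thm:main}. Section~\ref{sec:applications}
contains the applications and the sharpness example.

\section{Preliminaries}\label{sec:prelim}

Logarithms are natural. Averages over $\Z_\ell$ are taken with respect to Haar
probability measure, and $\Lambda_Q(f)$ is defined for patterns and functions
over $\Z_\ell$ by the same formula as before.

\subsection{Elementary symmetric polynomials}

For a finite real vector $y$, write $e_i(y)=\sum_{|I|=i}\prod_{a\in I}y_a$. We
use Tao's sharpening \cite[Theorem~1.1 and the remark following it]{Tao23} of
an inequality from \cite{GY14}: there is an absolute constant $C_0\ge1$ such
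that, for all real $y$ and all $1\le m<i$,
\begin{equation}\label{eq:tao}
|e_i(y)|^{1/i}\le C_0\max\bigl\{|e_m(y)|^{1/m},\,|e_{m+1}(y)|^{1/(m+1)}\bigr\}.
\end{equation}

\begin{lemma}\label{lem:sym}
Let $v$ be a finite vector with entries in $[0,1]$ and sum $V$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $0\le2a\le i$, then $e_i(v)\le(2e_2(v))^aV^{i-2a}/i!$.
\item If $V\ge2j$, then $e_j(v)\ge2^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
The quantity $i!\,e_i(v)$ is a sum over ordered $i$-tuples of distinct indices.
For (i), drop all distinctness conditions except those within the first $a$
pairs. For (ii), sum over one index at a time to get
$j!\,e_j(v)\ge V(V-1)\cdots(V-j+1)$. Thus $e_j(v)\ge\binom{2j}{j}\ge2^j$.
\end{proof}

\subsection{Periodic nilsequences}

Let $G/\Gamma$ be a nilmanifold, with $G$ connected and simply connected. We
fix Mal'cev coordinates adapted to the lower central series. They identify $G$
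with $\R^{\dim G}$ and $\Gamma$ with $\Z^{\dim G}$. In these coordinates
multiplication, inversion, $\exp$, and $\log$ are polynomial maps over $\Q$, so
$G(R)$ is defined for every commutative $\Q$-algebra $R$. A map into $G$ is
\emph{polynomial of degree at most $D$} if its coordinates are. A
\emph{horizontal character} is a continuous homomorphism $\eta:G\to\R$ with
$\eta(\Gamma)\subseteq\Z$; it is an integer linear form in the coordinates. We
refer to \cite{GT12} for this background.

We quote two theorems. The first is a weak form of the periodic regularity
lemma of Candela and Sisask \cite[Section~3]{CS14}, which rests on Szegedy's
inverse theorem \cite{Sz12}.

\begin{theorem}\label{thm:reg}
For $k\ge2$ and $\varepsilon>0$, there are $M$ and a finite list of
nilmanifolds such that the following holds for every prime $p$. Every
$f:\F_p\to[0,1]$ can be written as $f=f_1+f_2+f_3$, where $f_1$ and $f_1+f_2$
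take values in $[0,1]$,
\[
\|f_2\|_2\le\varepsilon,\qquad\|f_3\|_{U^k}\le\varepsilon,\qquad
f_1(y)=\Phi(g(y)\Gamma).
\]
Here $G/\Gamma$ belongs to the list, $\Phi$ has Lipschitz norm at most $M$, and
$g:\Z\to G$ is polynomial of degree at most $M$ with
$g(y+p)\Gamma=g(y)\Gamma$ for all $y$.
\end{theorem}

The second is the equal-sides case of the equidistribution theorem of Green and
Tao \cite[Theorem~8.6 and the erratum]{GT12}. Their theorem is stated for
filtered groups. A polynomial map of degree at most $D$ is adapted to the
filtration in which each term of the lower central series is repeated $D$
times, which gives the following form.

\begin{theorem}\label{thm:GT}
Fix $G/\Gamma$, $D$, $r$, and $\varepsilon>0$. There are $M$ and a finite set
of nontrivial horizontal characters with the following property. Suppose that
$\varphi:\Z^{r+1}\to G$ is polynomial of degree at most $D$, and that
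$(\varphi(y)\Gamma)_{y\in[N]^{r+1}}$ is not $\varepsilon$-equidistributed with
respect to Lipschitz functions. Then for some $\eta$ in the set, every
nonconstant coefficient of $\eta\circ\varphi$ in the binomial basis is within
$M/N$ of an integer.
\end{theorem}

The errors in Theorem~\ref{thm:reg} are harmless for all patterns at once.

\begin{lemma}\label{lem:vN}
If the points of $Q$ are distinct and $p>\binom k2$, then, in
Theorem~\ref{thm:reg},
\[
|\Lambda_Q(f)-\Lambda_Q(f_1)|\le2k\varepsilon,\qquad|\E f-\E f_1|\le2\varepsilon.
\]
\end{lemma}

\begin{proof}
Choose $a\in\F_p^r$ such that the numbers $q_i\cdot a$ are distinct. Replace
$h$ by $h+ta$, and average first over $x,t\in\F_p$. The generalized von Neumann
inequality \cite[Lemma~11.4]{TV06} bounds
$|\E_{x,t}\prod_iF_i(x+(q_i\cdot a)t)|$ by $\min_i\|F_i\|_{U^k}$ whenever
$|F_i|\le1$. By telescoping, removing $f_3$ changes $\Lambda_Q$ by at most
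$k\varepsilon$. Removing $f_2$ then changes it by at most $k\|f_2\|_1$. The
second estimate follows from $|\E f_3|\le\|f_3\|_{U^k}$.
\end{proof}

\section{A dominated tilt under limited independence}\label{sec:tilt}

Independent variables can be reweighted separately, by multiplying their
densities. The purpose of this section is to find a substitute for this
operation when the variables are only $r$-wise independent. We are allowed to
lose a little mass, but not to increase any small marginal.

\subsection{Truncated products}

Fix $m\ge1$. For a real vector $y=(y_i)_{i\in T}$, define
\[
Z(y)=(2C_0)^{m+1}\max\{|e_m(y)|,|e_{m+1}(y)|\},\qquad
Z^*(y)=\max_{S\subseteq T,\ |S|\le m}Z(y_{T\setminus S}).
\]

\begin{lemma}\label{lem:trunc}
Let $\xi=(\xi_i)_{i\in T}$ be $(2m+2)$-wise independent random variables with
mean zero, and let $\sigma=(\E\xi_i^2)_{i\in T}$. Put $\Pi=\prod_i(1+\xi_i)$.
Then both $\E[\Pi\one_{Z(\xi)\le1}]$ and $\E[\Pi\one_{Z^*(\xi)\le1}]$ differ
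from $1$ by at most
\begin{equation}\label{eq:kappa}
2(4C_0)^{m+1}\exp\Bigl(\frac12\sum_i\sigma_i\Bigr)
\bigl(e_m(\sigma)+e_{m+1}(\sigma)\bigr)^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Pi_0=\sum_{i=0}^me_i(\xi)$. The monomials $\xi^I=\prod_{a\in I}\xi_a$
with $|I|\le m+1$ are orthogonal, so $\E\Pi_0=1$ and
$\E\Pi_0^2\le\exp(\sum_i\sigma_i)$.

Write $\theta$ for the maximum in \eqref{eq:tao}, evaluated at $\xi$. If
$Z(\xi)\le1$, then $\theta\le1/(2C_0)$, and hence
\[
|\Pi-\Pi_0|\le\sum_{i>m}(C_0\theta)^i\le2(C_0\theta)^{m+1}\le Z(\xi).
\]
Let $\mathcal G$ be either of the events $\{Z(\xi)\le1\}$ and
$\{Z^*(\xi)\le1\}$. Outside $\mathcal G$ we have $Z^*(\xi)>1$. Therefore, in
all cases,
\begin{equation}\label{eq:pointwise}
|\Pi\one_{\mathcal G}-\Pi_0|\le Z^*(\xi)(1+|\Pi_0|).
\end{equation}

It remains to estimate $Z^*$. Let $i\in\{m,m+1\}$, and for $A\subseteq T$ put
$D_A=\sum_{I\supseteq A,\,|I|=i}\xi^I$. By inclusion--exclusion,
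$e_i(\xi_{T\setminus S})=\sum_{A\subseteq S}(-1)^{|A|}D_A$. Thus
\[
\E\max_{|S|\le m}e_i(\xi_{T\setminus S})^2
\le2^m\sum_{A\subseteq T}\E D_A^2=2^{m+i}e_i(\sigma).
\]
It follows that
$\E Z^*(\xi)^2\le(4C_0)^{2m+2}(e_m(\sigma)+e_{m+1}(\sigma))$. Now take
expectations in \eqref{eq:pointwise} and apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The one-step construction}

For integers $m$ and $j$, define
\[
\Theta(v)=2^{-m}e_2(v)+2^{-j}e_j(v).
\]
This will bound the mass lost in one step. It vanishes when only one variable
is reweighted, which is what will allow us to sum the losses over all steps.

\begin{proposition}\label{prop:step}
There is an absolute constant $c_0\in(0,1/6)$ with the following property. Let
$m\ge8$ and $2\le j\le c_0m$. Let $Y_1,\dots,Y_k$ be $(4m+2)$-wise independent
random variables with finite ranges. Let $\rho_i=\rho_i(Y_i)\ge0$ have mean
$1$, and put $v_i=1-\E\sqrt{\rho_i}\in[0,1]$. Then there is a function
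$K=K(Y_1,\dots,Y_k)$ such that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $0\le K\le\prod_{i=1}^k\rho_i$;
\item $\E[K\mid Y_S]\le\prod_{i\in S}\rho_i$ for every $S\subseteq[k]$ with
$|S|\le m$;
\item $\E K\ge1-\Theta(v)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\Theta(v)\ge1$, take $K=0$. Otherwise Lemma~\ref{lem:sym}(ii) gives
$V=\sum_iv_i<2j\le2c_0m$.

We first separate the large values of each density. We claim that
\begin{equation}\label{eq:mixture}
\rho_i=(1-\beta_i)(1+\xi_i)+\beta_i\rho_i',
\end{equation}
where $\xi_i\ge-1$ and $\rho_i'\ge0$ are functions of $Y_i$ with means $0$ and
$1$, and
\[
0\le\beta_i\le\min\{1,16v_i\},\qquad\sigma_i=\E\xi_i^2\le72v_i.
\]
If $v_i>1/16$, take $\beta_i=1$, $\xi_i=0$, and $\rho_i'=\rho_i$. Otherwise
take
\[
\beta_i=\E(\rho_i-4)_+,\qquad1+\xi_i=\frac{\min\{\rho_i,4\}}{1-\beta_i},\qquad
\rho_i'=\frac{(\rho_i-4)_+}{\beta_i},
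\]
with $\rho_i'=1$ if $\beta_i=0$. We have $\E(\sqrt{\rho_i}-1)^2=2v_i$, and for
all $\rho\ge0$,
\[
(\rho-4)_+\le4(\sqrt\rho-1)^2,\qquad|\min\{\rho,4\}-1|\le3|\sqrt\rho-1|.
\]
Hence $\beta_i\le8v_i\le1/2$ and $\sigma_i\le4\cdot18v_i$, as claimed.

Next we choose $c_0$. For $i\in\{m,m+1\}$ we have $i!\ge(m/3)^i$ and
$V\le6c_0(m/3)$. So Lemma~\ref{lem:sym}(i) gives
\[
e_i(v)\le4e_2(v)^2(6c_0)^{m/2},\qquad e_{m+1}(v)\le2e_2(v)(6c_0)^{m/2}.
\]
Since $\sum_i\sigma_i\le24m$, the quantity \eqref{eq:kappa} is at most
$C_1^mc_0^{m/4}e_2(v)$ for every $T\subseteq[k]$, where $C_1$ is absolute. Also
$e_{m+1}(\beta)\le16^{m+1}e_{m+1}(v)$. We may therefore fix $c_0$ so small that
\eqref{eq:kappa} is at most
\[
\kappa=2^{-m-2}e_2(v)<1,
\]
and that $e_{m+1}(\beta)\le2\kappa$.

For $B\subseteq[k]$, put
\[
\lambda_B=\prod_{i\in B}\beta_i\prod_{i\notin B}(1-\beta_i),\qquad
R_B=\prod_{i\in B}\rho_i'\prod_{i\notin B}(1+\xi_i),\qquad
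\mathcal G_B=\{Z^*(\xi_{[k]\setminus B})\le1\}.
\]
By \eqref{eq:mixture}, $\prod_i\rho_i=\sum_B\lambda_BR_B$. Define
\[
K=\frac1{1+\kappa}\sum_{|B|\le m}\lambda_BR_B\one_{\mathcal G_B}.
\]
All terms are nonnegative, so (i) holds.

For (ii), let $|B|,|S|\le m$ and $T=[k]\setminus(B\cup S)$. On $\mathcal G_B$
we have $Z(\xi_T)\le1$. Conditionally on $Y_{B\cup S}$, the variables
$(Y_i)_{i\in T}$ are $(2m+2)$-wise independent and keep their distributions.
Apply Lemma~\ref{lem:trunc} to this conditional law, and then average over
$Y_{B\setminus S}$. This gives
\[
\E[R_B\one_{\mathcal G_B}\mid Y_S]
\le(1+\kappa)\prod_{i\in S\cap B}\rho_i'\prod_{i\in S\setminus B}(1+\xi_i).
\]
Multiply by $\lambda_B$ and extend the sum on the right to all $B$. By
\eqref{eq:mixture}, we obtain (ii).

For (iii), conditioning on $Y_B$ and applying Lemma~\ref{lem:trunc} gives
$\E[R_B\one_{\mathcal G_B}]\ge1-\kappa$. By the union bound,
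$\sum_{|B|>m}\lambda_B\le e_{m+1}(\beta)\le2\kappa$. Hence
\[
\E K\ge\frac{1-\kappa}{1+\kappa}\sum_{|B|\le m}\lambda_B\ge1-4\kappa\ge1-\Theta(v).
\qedhere
\]
\end{proof}

\section{A lower bound for lacunary patterns}\label{sec:lacunary}

Let $\ell$ be a prime. We call $Q\in(\Z_\ell^r)^k$ \emph{lacunary} if
$q_i=\ell^{d_i}u_i$ with $u_i\in\Z_\ell^r$, where
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item the $d_i$ are distinct nonnegative integers, and the differences
$d_i-d_{i'}$ with $i\ne i'$ are all distinct;
\item any $r$ or fewer of the $u_i$ are linearly independent modulo $\ell$.
\end{enumerate}
Throughout this section, $Q$ is lacunary, $k\ge2$, and
\begin{equation}\label{eq:params}
m\ge8,\qquad4m+2\le r,\qquad2\le j\le c_0m.
\end{equation}

\subsection{Entropy and digits}

For a function $F$ on $\Z_\ell$, let $F^{(n)}(y)$ be its average on the ball
$y+\ell^n\Z_\ell$. Let $f:\Z_\ell\to(0,1]$ be locally constant. For $n\ge1$,
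define
\[
\rho_n=\frac{f^{(n)}}{f^{(n-1)}},\qquad v_n=1-(\sqrt{\rho_n})^{(n-1)},\qquad
\omega_n=fv_n.
\]
The function $v_n$ measures the effect of the $n$-th digit on $f$. It takes
values in $[0,1]$, depends only on $y$ modulo $\ell^{n-1}$, and vanishes for
large $n$.

\begin{lemma}\label{lem:entropy}
For all $b\ge0$ and $x\in\Z_\ell$,
\[
\sum_{n>b}\frac{\omega_n^{(b)}(x)}{f^{(b)}(x)}\le\frac12\log\frac1{f^{(b)}(x)}.
\]
\end{lemma}

\begin{proof}
By Jensen's inequality,
$(\rho_n\log\rho_n)^{(n-1)}\ge-2\log(1-v_n)\ge2v_n$. Multiplying by
$f^{(n-1)}$, we get
\[
\bigl(f^{(n)}\log f^{(n)}\bigr)^{(n-1)}-f^{(n-1)}\log f^{(n-1)}\ge2\omega_n^{(n-1)}.
\]
Average over $x+\ell^b\Z_\ell$, sum over $n>b$, and use $f\log f\le0$.
\end{proof}

The next lemma iterates Proposition~\ref{prop:step}.

\begin{lemma}\label{lem:iterate}
Fix $b\ge0$ and $x\in\Z_\ell$. Put
\[
a_i=f^{(b+d_i)}(x),\qquad
w_{i,n}=\frac{\omega_{b+d_i+n}^{(b+d_i)}(x)}{a_i}\in[0,1].
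\]
If $h$ is uniform in $\ell^b\Z_\ell^r$, then
\[
\E_h\prod_{i=1}^kf(x+q_i\cdot h)\ge
\Bigl(\prod_{i=1}^ka_i\Bigr)\Bigl(1-\sum_{n\ge1}\Theta(w_{1,n},\dots,w_{k,n})\Bigr).
\]
\end{lemma}

\begin{proof}
Write $h=\sum_{n\ge1}\ell^{b+n-1}h_n$ with $h_n\in\{0,\dots,\ell-1\}^r$. The
point $X_i=x+q_i\cdot h$ is uniform on $x+\ell^{b+d_i}\Z_\ell$. Let $\nu_i$ be
the probability measure on this ball with density $f/a_i$. Thus
$w_{i,n}=\int v_{b+d_i+n}\,d\nu_i$.

The residue $Y_{i,n}=X_i\bmod\ell^{b+d_i+n}$ is determined by $h_1,\dots,h_n$.
Given $h_1,\dots,h_{n-1}$, condition (b) shows that $Y_{1,n},\dots,Y_{k,n}$ are
$r$-wise independent, each uniform among the $\ell$ lifts of $Y_{i,n-1}$. Apply
Proposition~\ref{prop:step} to this conditional law, with the densities
$\rho_{b+d_i+n}(X_i)$. Call the resulting function $K_n=K_n(h_1,\dots,h_n)$,
and put $W_n=K_1\cdots K_n$ and $W_0=1$.

We claim that if $|S|\le m$ and $\psi\ge0$ is a function of
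$(Y_{i,n})_{i\in S}$, then
\begin{equation}\label{eq:dom}
\E[W_n\psi]\le\int\psi\,d\nu_S,\qquad\nu_S=\bigotimes_{i\in S}\nu_i.
\end{equation}
For $n=0$, the residues are constant and there is nothing to prove. For
$n\ge1$, Proposition~\ref{prop:step}(ii) gives
\[
\E[K_n\psi\mid h_1,\dots,h_{n-1}]\le
\E\Bigl[\psi\prod_{i\in S}\rho_{b+d_i+n}(X_i)\Bigm|h_1,\dots,h_{n-1}\Bigr].
\]
By $r$-wise independence, the right-hand side is the conditional expectation of
$\psi$ under $\nu_S$ given $(Y_{i,n-1})_{i\in S}$. So \eqref{eq:dom} follows by
induction.

The polynomial $\Theta$ is multilinear, has nonnegative coefficients, and has
degree at most $m$. Moreover, $v_{b+d_i+n}(X_i)$ is a function of $Y_{i,n-1}$.
Thus Proposition~\ref{prop:step}(iii), followed by \eqref{eq:dom} for each
monomial, yields
\[
\E W_{n-1}-\E W_n
\le\E\Bigl[W_{n-1}\Theta\bigl((v_{b+d_i+n}(X_i))_i\bigr)\Bigr]
\le\Theta(w_{1,n},\dots,w_{k,n}).
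\]
Finally, Proposition~\ref{prop:step}(i) and telescoping give
$W_n\le\prod_i\bigl(f(X_i)/a_i\bigr)$ for all large $n$. Summing the losses
proves the lemma.
\end{proof}

\subsection{Summing the losses}

If the $k$ sequences $(w_{i,n})_n$ were shifts of a single sequence, condition
(a) would bound the total loss independently of $k$. We arrange this
approximately by a suitable choice of $b$.

\begin{proposition}\label{prop:lacunary}
Let $f_N:\Z_\ell\to[0,1]$ be locally constant functions. Suppose that, as
$N\to\infty$, the average of $f_N$ on each fixed ball tends to $\alpha>0$, and
$\Lambda_{\ell^bQ}(f_N)\to L$ for each fixed $b\ge0$. If
$\log(1/\alpha)\le j/2$, then
\[
L\ge(1-2^{1-j})\alpha^k.
\]
\end{proposition}

\begin{proof}
Replacing $f_N$ by $(1-1/N)f_N+1/N$, we may assume that $f_N>0$. Fix an integer
$J\ge1$, put $D=\max_id_i$, and write $f=f_N$. Then $f^{(b)}=\alpha+o(1)$
uniformly for $b\le JD$. In particular, for large $N$ and all such $b$, the
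right-hand side in Lemma~\ref{lem:entropy} is at most $j/3$.

Regard $\omega=(\omega_n)_{n\ge1}$ as a vector-valued function, with the
Euclidean norm. By Lemma~\ref{lem:entropy},
$\E\|\omega\|^2\le\sum_n\E\omega_n\le1$. The martingale $(\omega^{(b)})_b$ has
orthogonal increments. Hence some $b\in\{0,D,\dots,(J-1)D\}$ satisfies
\begin{equation}\label{eq:flat}
\E_x\|\omega^{(b+d_i)}(x)-\omega^{(b)}(x)\|^2\le1/J\qquad(1\le i\le k).
\end{equation}

Fix this $b$. For $x\in\Z_\ell$, put
$z_n=\omega_{b+n}^{(b)}(x)/f^{(b)}(x)\in[0,1]$, so that
$\sum_{n\ge1}z_n\le j/3$. By (a), a set $\{d_i+n:i\in S\}$ with $|S|\ge2$
determines both $n$ and $S$. Therefore
\begin{equation}\label{eq:sidon}
\sum_{n\ge1}\Theta(z_{d_1+n},\dots,z_{d_k+n})\le\Theta(z)
\le2^{-m}\frac{(j/3)^2}{2}+2^{-j}\frac{(j/3)^j}{j!}\le2^{1-j}.
\end{equation}

We now compare $w_{i,n}$ with $z_{d_i+n}$. We have
\[
\Delta(x):=\max_{i,n}|w_{i,n}-z_{d_i+n}|
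\le\max_i\frac{\|\omega^{(b+d_i)}(x)-\omega^{(b)}(x)\|+|a_i-f^{(b)}(x)|}{a_i}.
\]
By \eqref{eq:flat}, $\E_x\Delta(x)=O_{k,\alpha}(J^{-1/2})+o(1)$. Every monomial
of $\Theta$ has degree at least two. Changing one variable at a time, we get
\[
\sum_{n\ge1}\bigl|\Theta((w_{i,n})_i)-\Theta((z_{d_i+n})_i)\bigr|
\le O_k(\Delta(x))\sum_{i,n}(w_{i,n}+z_{d_i+n})=O_{k,j}(\Delta(x)),
\]
where the last step uses Lemma~\ref{lem:entropy} again. Insert this and
\eqref{eq:sidon} into Lemma~\ref{lem:iterate}, and average over $x$. We obtain
\[
\Lambda_{\ell^bQ}(f_N)\ge(1-2^{1-j})\alpha^k-O_{k,j,\alpha}(J^{-1/2})-o(1).
\]
Although $b$ depends on $N$, it takes at most $J$ values. Letting
$N\to\infty$ and then $J\to\infty$ completes the proof.
\end{proof}

\section{From generic patterns to lacunary patterns}\label{sec:transfer}

Call a sequence of patterns $Q_n\in(\F_{p_n}^r)^k$ \emph{generic} if every
nonzero integer polynomial is nonzero at $Q_n$ for all large $n$. Taking
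constant polynomials shows that $p_n\to\infty$. We shall prove the following
transfer principle, which holds for every $r\ge1$.

\begin{proposition}\label{prop:transfer}
Let $(Q_n)$ be generic, and let $f_n:\F_{p_n}\to[0,1]$ satisfy
$\E f_n\to\alpha$ and $\Lambda_{Q_n}(f_n)\to L$. For every $\varepsilon>0$
there are a prime $\ell$, a lacunary pattern $Q$ over $\Z_\ell$, locally
constant functions $f_N':\Z_\ell\to[0,1]$, and numbers $\alpha',L'$ within
$\varepsilon$ of $\alpha,L$, such that
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item the average of $f_N'$ on each fixed ball tends to $\alpha'$;
\item $\Lambda_{\ell^bQ}(f_N')\to L'$ for each fixed $b\ge0$.
\end{enumerate}
\end{proposition}

\subsection{Nilsequences over the $\ell$-adic integers}

Let $G/\Gamma$ be a nilmanifold. An integer-valued polynomial preserves
$\Z_\ell$ for every prime $\ell$, by continuity. Applying this at all primes
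other than $\ell$, we see that it also preserves $\Z[1/\ell]$. Hence the points
with coordinates in these rings form subgroups $G(\Z_\ell)$ and
$G(\Z[1/\ell])$ of $G(\Q_\ell)$. The first is open, the second is dense, and
their intersection is $\Gamma$. We may thus define a locally constant map
\[
\iota_\ell:G(\Q_\ell)\to G/\Gamma,\qquad
\iota_\ell(a\gamma)=a\Gamma\quad
\bigl(a\in G(\Z[1/\ell]),\ \gamma\in G(\Z_\ell)\bigr).
\]
For $G/\Gamma=\R/\Z$, this is the $\ell$-adic fractional part. The construction
commutes with products. It also commutes with the inclusion of a connected
rational subgroup $H$ with lattice $H\cap\Gamma$, since that inclusion is given
by integer-valued polynomials.

\begin{lemma}\label{lem:equi}
Let $\ell_n$ be primes, not necessarily distinct, and let
$\varphi_n:\Z_{\ell_n}^{r+1}\to G(\Q_{\ell_n})$ be polynomial of degree at most
$D$. Suppose that, for each nontrivial horizontal character $\eta$, the largest
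$\ell_n$-adic absolute value of a nonconstant coefficient of
$\eta\circ\varphi_n$ tends to infinity. Then the distribution of
$\iota_{\ell_n}\circ\varphi_n$ converges weakly to Haar measure on $G/\Gamma$.
\end{lemma}

\begin{proof}
By compactness, a small enough change in the coefficients of $\varphi_n$ leaves
$\iota_{\ell_n}\circ\varphi_n$ unchanged, and it preserves the hypothesis. So
we may assume that the coefficients lie in $\Z[1/\ell_n]$. Then
$\iota_{\ell_n}(\varphi_n(y))=\varphi_n(y)\Gamma$ for $y\in\Z^{r+1}$. This
sequence is periodic modulo a power of $\ell_n$, and its distribution over a
period is the distribution in the statement.

Suppose that, for some $\varepsilon>0$, this distribution fails to be
$\varepsilon$-equidistributed for infinitely many $n$. For each such $n$, apply
Theorem~\ref{thm:GT} and let $N$ tend to infinity through multiples of the
period. We find $\eta$, in a finite set independent of $n$, such that all
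nonconstant binomial coefficients of $\eta\circ\varphi_n$ are integers. Its
ordinary nonconstant coefficients then lie in $\frac1{D!}\Z$, and so have
$\ell_n$-adic absolute value at most $D!$. This contradicts the hypothesis.
\end{proof}

\subsection{A lacunary embedding}

We use Cassels's embedding theorem \cite{Cas76}: if $E$ is a finitely generated
extension of $\Q$ and $\Sigma\subseteq E\setminus\{0\}$ is finite, then there
are a prime $\ell$ and an embedding $E\to\Q_\ell$ that sends every element of
$\Sigma$ to a unit of $\Z_\ell$.

\begin{lemma}\label{lem:embed}
Let $F_0$ be a finitely generated extension of $\Q$, and let
$q_1,\dots,q_k\in F_0^r$ have algebraically independent entries. Then there are
a prime $\ell$ and an embedding $F_0\to\Q_\ell$ that sends $(q_1,\dots,q_k)$ to
a lacunary pattern.
\end{lemma}

\begin{proof}
Extend the entries of the $q_i$ to a transcendence basis $(q,z)$ of $F_0$. Let
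$\tau$ be a new indeterminate, and put $u_i=\tau^{-2^i}q_i$. Then $(u,z,\tau)$
is a transcendence basis of $F_0(\tau)$. In particular, all minors of the
matrix $(u_1,\dots,u_k)$ are nonzero. By Puiseux's theorem, $F_0(\tau)$ embeds
over $\Q(u,z)$ in a Laurent series field $E((\varpi))$, where $E$ is a finite
extension of $\Q(u,z)$ and $\tau=\varpi^a$ for some $a\ge1$.

Choose a finitely generated ring $R_0$ with fraction field $F_0$ that contains
the entries of the $q_i$. By Eisenstein's theorem, the coefficients of a
Laurent series algebraic over $E(\varpi)$ lie in a finitely generated subring
of $E$. (From some point on, they obey a recursion that divides only by one
fixed element.) Hence $R_0\subseteq R((\varpi))$ for some finitely generated
ring $R\subseteq E$. By Cassels's theorem, we may embed $E$ in some $\Q_\ell$
so that $R\subseteq\Z_\ell$ and all minors of $(u_1,\dots,u_k)$ are units.

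For each $\varpi_0\in\ell\Z_\ell^\times$, substituting $\varpi=\varpi_0$
defines a ring homomorphism $R_0\to\Q_\ell$. By Strassmann's theorem, a nonzero
element of $\Z_\ell((\varpi))$ has only finitely many zeros in
$\ell\Z_\ell^\times$. Since $R_0$ is countable, we can choose $\varpi_0$ so
that the homomorphism is injective. It then extends to $F_0$, and sends $q_i$
to $\ell^{a2^i}$ times a unit multiple of $u_i$. The numbers $a2^i$ have
distinct differences, so the image is lacunary.
\end{proof}

\subsection{The transfer}

\begin{proof}[Proof of Proposition~\ref{prop:transfer}]
\emph{Step 1: reduction to a nilsequence.}
By Theorem~\ref{thm:reg} and Lemma~\ref{lem:vN}, we may change $\alpha$ and $L$
by at most $\varepsilon$, pass to a subsequence, and assume that
$f_n(y)=\Phi_n(g_n(y)\Gamma)$ on a fixed nilmanifold. Here the $g_n$ are
$p_n$-periodic modulo $\Gamma$ and have bounded degree, and the $\Phi_n$ are
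uniformly Lipschitz. Taking real parts and truncating, we may assume that
$0\le\Phi_n\le1$. Call the new limits $\alpha'$ and $L'$.

Write $g_n(0)=a_n\gamma_n$, with $a_n$ in a fixed compact set and
$\gamma_n\in\Gamma$. Replacing $g_n$ by $a_n^{-1}g_n\gamma_n^{-1}$ and $\Phi_n$
by $\Phi_n(a_n\,\cdot)$, we may assume that $g_n(0)=1$. By the
Arzel\`a--Ascoli theorem, we may also replace all $\Phi_n$ by one continuous
function $\Phi:G/\Gamma\to[0,1]$ without changing the limits.

Let $D$ bound the degrees of the $g_n$. Periodicity gives
$g_n(p_ny)\in\Gamma$ for $y\in\Z$, so the coordinates of $g_n(p_ny)$ are
integer-valued polynomials. Consequently, $g_n$ has coefficients in
$(D!\,p_n^D)^{-1}\Z$ and maps $\Z$ into $G(\Z[1/p_n])$. Regarding $f_n$ as a
function on $\Z_{p_n}$, we get
\begin{equation}\label{eq:padic}
f_n(y)=\Phi\bigl(\iota_{p_n}(g_n(y))\bigr)
\end{equation}
for $y\in\Z$, and then by continuity for all $y\in\Z_{p_n}$.

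\smallskip
\emph{Step 2: the polar part.}
Fix a nonprincipal ultrafilter $\cU$. Let $\cO$ be the ultraproduct of the
rings $\Z_{p_n}$, and let $t\in\cO$ be the class of $(p_n)$. Then $\cO$ is a
henselian local domain that contains $\Q$ and has maximal ideal $t\cO$. Lift
each $Q_n$ to the integers, and let $q=(q_1,\dots,q_k)\in(\cO^r)^k$ be the
class of these lifts. By genericity, the entries of $q$ are algebraically
independent modulo $t$. Thus $\Q(q)\subseteq\cO$.

Let $F$ be a maximal subfield of $\cO$ containing $\Q(q)$. It maps
isomorphically onto $\cO/t\cO$. Indeed, a residue transcendental over $F$ could
be lifted arbitrarily and adjoined, while an algebraic one could be lifted by
Hensel's lemma. Therefore
\[
\cO[1/t]=A\oplus\cO,\qquad A=t^{-1}F[t^{-1}],
\]
and both summands are closed under multiplication.

The sequence $(g_n)$ defines a polynomial map $g$ with coefficients in
$\cO[1/t]$. Let $\mathfrak g$ be the rational Lie algebra of $G$. We claim that
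\begin{equation}\label{eq:factor}
g=g_-g_+,\qquad\log g_-\in\mathfrak g\otimes A[y],\qquad
\log g_+\in\mathfrak g\otimes\cO[y].
\end{equation}
This follows by induction on the nilpotency class. Factor $g$ modulo the
center, and lift the two factors with coefficients in $A$ and $\cO$,
respectively. The remaining error is central. Split its logarithm according to
$A\oplus\cO$, and absorb the two parts into the factors. Since $g(0)=1$ and
$A\cap\cO=\{0\}$, we also have $g_-(0)=1$.

Choose representatives $g_{-,n}$ and $g_{+,n}$ for the factors. By \L o\'s's
theorem, for $\cU$-almost all $n$ we have $g_n=g_{-,n}g_{+,n}$, and $g_{+,n}$
has coefficients in $\Z_{p_n}$. For these $n$, \eqref{eq:padic} holds with
$g_{-,n}$ in place of $g_n$.

\smallskip
\emph{Step 3: identifying the limits.}
Put
\[
\varphi(x,h)=\bigl(g_-(x+q_1\cdot h),\dots,g_-(x+q_k\cdot h)\bigr).
\]
Since the entries of $q$ lie in $F$, the coefficients of $\log\varphi$ lie in
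$A$. Let $\mathfrak h$ be the smallest rational Lie subalgebra of
$\mathfrak g^k$ such that $\log\varphi\in\mathfrak h\otimes A[x,h]$. Let
$H\le G^k$ be the corresponding subgroup, and put $X=H/(H\cap\Gamma^k)$.

If $\eta$ is a nontrivial horizontal character of $H$, then its kernel
corresponds to a proper rational subalgebra. So $\eta\circ\varphi\ne0$ by
minimality. Since $\varphi(0,0)=1$, we conclude that
\begin{equation}\label{eq:nonconstant}
\eta\circ\varphi\in A[x,h]\ \text{ is nonconstant for every nontrivial }\eta.
\end{equation}
A nonzero element of $A$ does not lie in $\cO$, so its representatives have
$p_n$-adic absolute value at least $p_n$ for $\cU$-almost all $n$. Also, the
representatives $\varphi_n$ built from $g_{-,n}$ and the lifts of $Q_n$ take
values in $H(\Q_{p_n})$ for $\cU$-almost all $n$. There are only countably many
$\eta$, so a diagonal subsequence of $(\varphi_n)$ satisfies the hypothesis of
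Lemma~\ref{lem:equi} for $H$. It follows that
\begin{equation}\label{eq:limits}
L'=\int_X\Phi(z_1)\cdots\Phi(z_k)\,dz,\qquad\alpha'=\int_X\Phi(z_1)\,dz.
\end{equation}

\smallskip
\emph{Step 4: changing the prime and the pattern.}
Choose a finitely generated subfield $F_0\subseteq F$ that contains the entries
of $q$, and such that $g_-$ has coefficients in $F_0[t^{-1}]$. By
Lemma~\ref{lem:embed}, there is an embedding $F_0\to\Q_\ell$ that sends $q$ to
a lacunary pattern $Q$. As $t$ is transcendental over $F$, we may extend it to
a homomorphism $F_0[t^{-1}]\to\Q_\ell$ by $t^{-1}\mapsto\ell^{-N}$. Let $g_N'$
and $\varphi_N'$ be the images of $g_-$ and $\varphi$, and define
\[
f_N'(y)=\Phi\bigl(\iota_\ell(g_N'(y))\bigr)\qquad(y\in\Z_\ell).
\]
Membership in $\mathfrak h$ is given by rational linear equations, so
$\varphi_N'$ takes values in $H(\Q_\ell)$.

Fix a nontrivial $\eta$, and choose a monomial of highest total degree in
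$\eta\circ\varphi$. By \eqref{eq:nonconstant}, this monomial is nonconstant,
and its coefficient in $\eta\circ\varphi_N'$ is a fixed nonconstant polynomial
in $\ell^{-N}$. Its absolute value therefore tends to infinity. A substitution
\[
(x,h)\mapsto(x_0+\ell^ax,\ \ell^bh),
\]
with $x_0\in\Z_\ell$ and $a,b\ge0$ fixed, multiplies this coefficient by a
fixed power of $\ell$. So Lemma~\ref{lem:equi} applies after each such
substitution. Taking $x_0=a=0$ and using \eqref{eq:limits} gives (ii). Taking
$b=a$ makes the first point of the constellation uniform on
$x_0+\ell^a\Z_\ell$, and gives (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $m=\lfloor r/5\rfloor$, $j=\lfloor c_0m\rfloor$, and $c=c_0/10$. If $C$ is
large enough, then \eqref{eq:params} holds, and
\[
j\ge2\log(2/\delta),\qquad j-1>cr.
\]

Suppose that no polynomial $P$ has the required property. Enumerate the nonzero
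integer polynomials in $kr$ variables as $P_1,P_2,\dots$, and take a
counterexample $(p_n,Q_n,f_n)$ for $P=P_1\cdots P_n$. Then $(Q_n)$ is generic.
After passing to a subsequence,
\[
\E f_n\to\alpha\ge\delta,\qquad\Lambda_{Q_n}(f_n)\to L\le(1-2^{-cr})\alpha^k.
\]
Apply Proposition~\ref{prop:transfer} with $\varepsilon\le\delta/2$. Then
$\log(1/\alpha')\le j/2$, so Proposition~\ref{prop:lacunary} gives
\[
L+\varepsilon\ge L'\ge(1-2^{1-j})(\alpha-\varepsilon)^k.
\]
Letting $\varepsilon\to0$, we obtain
$L\ge(1-2^{1-j})\alpha^k>(1-2^{-cr})\alpha^k$, a contradiction.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{A Ramsey multiplicity consequence}

\begin{proof}[Proof of Corollary~\ref{cor:color}]
Take $P$ from Theorem~\ref{thm:main} with $\delta=1/(2s)$. By the
Schwartz--Zippel lemma, all but an $O_{k,r,s}(1/p)$ proportion of patterns have
distinct points and satisfy $P(Q)\ne0$. Fix such a $Q$.

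For every $\alpha\ge0$,
\[
\alpha^k\,\one_{\alpha\ge1/(2s)}\ge s^{-k}\bigl(1+k(s\alpha-1)\bigr).
\]
Indeed, the right-hand side is the tangent to $\alpha^k$ at $1/s$, and it is
nonpositive for $\alpha\le1/(2s)$. Apply Theorem~\ref{thm:main} to each color
class of density at least $1/(2s)$, and sum this inequality over all $s$
classes. This gives the lower bound. At most a $\binom k2/p$ proportion of
$Q$-constellations have a repeated point, so a random coloring gives the upper
bound.
\end{proof}

A translation-invariant linear system in $k$ variables is a subspace of $\F_p^k$
containing $(1,\dots,1)$. For $r<k$, a random $Q\in(\F_p^r)^k$ spans such a
subspace of dimension $r+1$ with probability $1-O_k(1/p)$, and all these
subspaces are equally likely. Hence there is an absolute constant $r_0$ with
the following property. For all $k>r\ge r_0$, as $p\to\infty$, almost every
translation-invariant system in $k$ variables with $r+1$ degrees of freedom has
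at least $0.99\cdot2^{1-k}$ of its solutions monochromatic in every
two-coloring of $\F_p$.

\subsection{A consequence for one-parameter constellations}

Each $h\in\F_p^r$ gives a one-parameter pattern
$Q\cdot h=(q_1\cdot h,\dots,q_k\cdot h)$, of the kind considered in
\cite{BCG10,YM26}. No single coloring does much better than random on the whole
of such a linear family, even when $k$ is enormous compared with its dimension.

\begin{corollary}
Let $k\ge2$ and $r\ge C\log8$. For all but an $O_{k,r}(1/p)$ proportion of
$Q\in(\F_p^r)^k$, the following holds. For every two-coloring of $\F_p$, there
is $h$ such that $Q\cdot h$ has $k$ distinct points and at least a
$(1-2^{-cr})2^{1-k}-O_k(1/p)$ proportion of the $(Q\cdot h)$-constellations are
monochromatic.
\end{corollary}

\begin{proof}
For $0\le f\le1$ we have $\E_h\Lambda_{Q\cdot h}(f)=\Lambda_Q(f)+O(1/p)$,
because $th$ is uniform for each $t\ne0$. If $Q$ has distinct points, then so
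does $Q\cdot h$ for all but a $\binom k2/p$ proportion of $h$. Now apply
Corollary~\ref{cor:color} with $s=2$.
\end{proof}

\subsection{The number of parameters}

We finish by showing that the dependence of $r$ on $\delta$ is nearly optimal.

\begin{proposition}\label{prop:sharp}
Let $r\ge1$, $k=r+2$, and $\delta=(4k)^{-k}$. For all but an $O_r(1/p)$
proportion of $Q\in(\F_p^r)^k$, there is $f:\F_p\to[0,1]$ with $\E f=\delta$
and $\Lambda_Q(f)\le\frac{215}{216}\delta^k$.
\end{proposition}

\begin{proof}
Let $a_1,\dots,a_k$ be the signed maximal minors of the matrix with columns
$(1,q_i)$. Then $\sum_ia_i=0$, and if $a\ne0$, the $Q$-constellations are
exactly the solutions of $\sum_ia_iy_i=0$. Every hyperplane containing
$(1,\dots,1)$ arises in this way. Hence a nonzero homogeneous integer
polynomial in $a_1,\dots,a_{k-1}$ is a nonzero polynomial in $Q$, and we may
assume that any fixed finite list of them does not vanish.

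Let $\mathcal F(\theta)=\sum_{|n|<4k}(1-\frac{|n|}{4k})e^{\mathrm in\theta}$ be
the Fej\'er kernel. Put $\theta_i=2\pi a_iy/p$ and
\[
F(y)=\Bigl(1-\frac{\cos\theta_1+\cos\theta_2+\cos(\theta_1+\theta_2)}3\Bigr)
\prod_{i=3}^{k-1}\mathcal F(\theta_i).
\]
Then $0\le F\le(4k)^k$. The frequencies of $F$ are the values of finitely many
integer linear forms in $a_1,\dots,a_{k-1}$. We may assume that these values
are distinct, so that $\E F=1$. We may also assume that two of the forms
satisfy $a_2B_1(a)=a_1B_2(a)$ only when this is a polynomial identity, in which
case $B_1=na_1$ with $n\in\{0,\pm1\}$. Thus only $\zeta=0,\pm1$ contribute to
$\Lambda_Q(F)=\sum_{\zeta\in\F_p}\prod_i\widehat F(a_i\zeta)$. Reading off the
coefficients, we find
\[
\Lambda_Q(F)=1-\frac{2}{6^3}\Bigl(1-\frac1{4k}\Bigr)^{2(k-3)}\le1-\frac1{216}.
\]
Take $f=\delta F$.
\end{proof}

In this example $r$ has order $\log(1/\delta)/\log\log(1/\delta)$, while the
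relative loss stays bounded away from zero.

\end{document}
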